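\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\KP}{\mathrm{KP}^{\mathcal P}}
\newcommand{\Sig}{\Sigma_1^{\mathcal P}}
\newcommand{\Dz}{\Delta_0^{\mathcal P}}
\newcommand{\Do}{\Delta_1^{\mathcal P}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rnk}{\mathrm{rank}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathbf T}
\newcommand{\Pw}{\mathbf P}

\title{Self-similarity without ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{The idea in general terms}

Suppose that a structure is arranged in levels, and that we want to slide it into itself so that a given bottom part stays put and everything else moves down. This looks like one demand for each element. But if we can find a ladder of levels descending towards the bottom part, and send each rung to the next, then everything between the rungs is carried down as well. We build such a ladder in a model of set theory, one rung at a time.

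\subsection{The results and their background}

Friedman \cite{Fri73} showed by a back-and-forth argument that countable non-standard models of set theory are isomorphic to proper rank-initial parts of themselves. Gaifman \cite{Gai76} constructed end-extensions of models of arithmetic with automorphisms fixing exactly the original model. Kaye, Kossak and Kotlarski \cite{KKK91} characterized the cuts that are fixed point sets of automorphisms of countable recursively saturated models of arithmetic. Bahrami and Enayat \cite{BE18} did the same for self-embeddings of models of $\mathrm I\Sigma_1$.

Gorbow's thesis \cite{Gor18} has a set theoretic part (see also \cite{Gor20}) and a category theoretic part. The methods of the first part meet in its Theorem 5.3.7, which we take as our main target:
\begin{quote}
A proper rank-initial substructure $\Sc$ of a countable non-standard model of $\KP+\Sig$-Separation is the fixed point set of a rank-initial self-embedding iff it is a strong $\Sig$-elementary rank-cut. The embedding can then be taken to be topless and to lower the rank of every element outside $\Sc$.
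\end{quote}
Gorbow first shows that the coded subsets of $\Sc$ form a model of $\mathrm{GBC}+$``Ord is weakly compact''. He then takes a generic iterable Ramsey ultrafilter from \cite{Ena04}, forms an iterated ultrapower along $\mathbb Q$, and transfers one of its self-embeddings by a Friedman-style theorem. The first step assumes Choice, although the statement does not.

Our proof (Theorem \ref{main}) is a single back-and-forth construction inside the given model. It uses no class theory, ultrafilter, Ramsey theorem or auxiliary model, and no Choice in the model. As in Gorbow's proof, the self-embeddings in the statement are understood to be rank-initial. One subsidiary clause of his statement is false as printed. We correct it and give a counterexample in Remark \ref{counter}.

The arithmetic proofs in \cite{BE18,Bah18} also rely on Gaifman's construction. Back-and-forth proofs for related fixed point sets appear in \cite{KKK91,BE18,Bah22}; the one in \cite{Bah22} keeps track of an inequation for every Skolem term. We keep track of one ordinal. The closest precedent is Bovykin's theorem \cite{Bov04} that a countable arithmetically saturated model of $\mathrm{PA}$ has an automorphism raising every non-standard element below the non-standard definable ones. To our recollection his proof uses an orbit descending to the standard cut, and we claim no novelty for that device. Our contribution is the invariant of Definition \ref{gooddef}, which makes the device work over any strong cut, for $\Sig$-types and without Skolem functions.

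Section \ref{prel} fixes notation. Section \ref{emb} proves the extension lemma, which is Friedman's argument in compact form. With it we reprove the Friedman-style Theorem 5.2.2 of the thesis, although the main theorem needs only the lemma. Section \ref{char} proves the main theorem. Section \ref{nf} is independent of the others. It gives a short proof of the main result of the second part of the thesis, the interpretation of New Foundations in a stratified category of classes, with one assumption made explicit that the thesis uses tacitly.

\section{Rank-cuts and types}\label{prel}

A formula is $\Dz$ if its quantifiers have the forms $\forall x\in y$, $\exists x\in y$, $\forall x\subseteq y$, $\exists x\subseteq y$. It is $\Sig$ if it is an existential quantification of such a formula. The theory $\KP$ consists of Extensionality, Pair, Union, Powerset, Infinity, $\Dz$-Separation, $\Dz$-Collection and $\Pi_1^{\mathcal P}$-Foundation. We use these standard facts about it (see \cite{Bar75,Mat01}).
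\begin{itemize}
\item It proves $\Do$-Separation and $\Sig$-Collection. Up to provable equivalence, $\Sig$ is closed under $\wedge$, $\vee$, $\exists$ and bounded quantifiers.
\item The operations $\rnk$ and $\alpha\mapsto V_\alpha$ are total and $\Sig$. Total $\Sig$ operations may be used as terms in $\Sig$ and $\Do$ formulae.
\item There is a $\Do$ satisfaction predicate $\mathrm{Sat}$ for $\Dz$ formulae.
\end{itemize}

A substructure $\Sc$ of $\M\models\KP$ is \emph{rank-initial} if $s\in\Sc$ and $\rnk(m)\le\rnk(s)$ imply $m\in\Sc$. It is a \emph{rank-cut} if it is also \emph{topless}: there are ordinals outside $\Sc$, but no least one. An embedding is rank-initial or topless if its image is. Since $\Dz$ formulae are absolute for rank-initial substructures, rank-initial embeddings preserve $\Sig$ formulae. An element $c\in\M$ \emph{codes} the set $\{s\in\Sc\mid\M\models s\in c\}$.

A rank-cut $\Sc$ is \emph{$\Sig$-elementary} if every $\Dz$ formula with parameters in $\Sc$ that has a witness in $\M$ has one in $\Sc$. It is \emph{strong} if, for every function $f\in\M$ from an ordinal outside $\Sc$ to the ordinals, there is an ordinal $\nu\notin\Sc$ such that
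\[
f(\xi)\in\Sc\ \text{ or }\ f(\xi)>\nu,\qquad\text{for all ordinals }\xi\in\Sc .
\]

For the rest of this section and the next, $\M\models\KP+\Sig$-Separation and $\N\models\KP$ are countable, and $\Sc$ is a rank-cut of both. Note that $\Sc$ is closed under pairs and contains the codes of standard formulae. For $\zeta\in\Sc$, the two models have the same $V_\zeta$, and all its subsets lie in $\Sc$. An \emph{$\Sc$-formula} is a $\Sig$ formula with parameters in $\Sc$.

\begin{dfn}
In either model, let
\[
\tp_\alpha(\vec y)=\{\langle\delta,z\rangle\in V_\alpha\mid \delta\text{ is a $\Dz$ formula and }\exists x\in V_\alpha\,.\,\mathrm{Sat}(\delta;x,\vec y,z)\}.
\]
This is a total $\Sig$ operation, increasing in $\alpha$. An ordinal $\alpha\in\M\setminus\Sc$ \emph{captures} $\vec a\in\M$ if $\tp_\xi(\vec a)\cap\Sc\subseteq\tp_\alpha(\vec a)$ for all ordinals $\xi\in\M$.
\end{dfn}

\begin{lemma}\label{capture}
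For any $\vec a,A\in\M$, some ordinal captures $(\vec a,y)$ for all $y\in A$. In particular, every tuple is captured by some ordinal.
\end{lemma}
\begin{proof}
Take an ordinal $\mu\notin\Sc$. By $\Sig$-Separation, the pairs $\langle u,y\rangle\in V_\mu\times A$ with $\exists\xi\,.\,u\in\tp_\xi(\vec a,y)$ form a set. By Collection, some $\alpha\ge\mu$ bounds the ordinals $\xi$ needed.
\end{proof}

\begin{dfn}
For $\vec a\in\M$, $\vec b\in\N$ and an ordinal $\beta\in\N$, write $\vec a\sqsubseteq_\beta\vec b$ if, for every $\Sc$-formula $\sigma$,
\[
\M\models\exists x\,.\,\sigma(x,\vec a)\quad\Rightarrow\quad\N\models\exists x\in V_\beta\,.\,\sigma(x,\vec b).
\]
\end{dfn}

Witnesses and parameters can be paired, and $V_\beta$ is transitive. So it suffices to check this for $\Dz$ formulae with one parameter, and it then also holds with several variables in place of $x$. The first observation gives the following test:
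\begin{equation}\label{test}
\text{if $\alpha$ captures $\vec a$ and }\tp^\M_\alpha(\vec a)\cap\Sc\subseteq\tp^\N_\beta(\vec b),\text{ then }\vec a\sqsubseteq_\beta\vec b.\tag{T}
\end{equation}
If $\vec a\sqsubseteq_\beta\vec b$, then each $b_j$ is in $V_\beta$, and every $\Sc$-formula true of $\vec a$ is true of $\vec b$. In particular, $a_j\mapsto b_j$ is a partial embedding, and for $s\in\Sc$ we have $a_j=s$ iff $b_j=s$.

\begin{lemma}[Overspill]\label{over}
In either model, let $A$ be a set and let $F,G$ be total $\Sig$ operations, possibly with parameters. Suppose that for every ordinal $\zeta\in\Sc$ there is $y\in A$ with $F(y)\cap V_\zeta\subseteq G(y)$. Then there is $y\in A$ with $F(y)\cap\Sc\subseteq G(y)$.
\end{lemma}
\begin{proof}
The condition on $\zeta$ is $\Do$, so if it fails anywhere, it has a least failure, which lies outside $\Sc$. By toplessness, it therefore holds for some $\zeta\notin\Sc$ in any case. For that $\zeta$ we have $\Sc\subseteq V_\zeta$.
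\end{proof}

\section{Embeddings over a rank-cut}\label{emb}

\begin{lemma}[Extension]\label{ext}
Suppose that $\M$ and $\N$ code the same subsets of $\Sc$, and that $\vec a\sqsubseteq_\beta\vec b$.
\begin{enumerate}[\normalfont(a)]
\item For each $m\in\M$ there is $n\in\N$ with $(\vec a,m)\sqsubseteq_\beta(\vec b,n)$.
\item For each $n\in\N$ with $\rnk(n)\le\rnk(b_j)$ for some $j$, there is $m\in\M$ with $(\vec a,m)\sqsubseteq_\beta(\vec b,n)$.
\item If $\alpha$ captures $\vec a$ and $(\vec a,\alpha)\sqsubseteq_\beta(\vec b,\alpha')$, then $\alpha'$ is an ordinal below $\beta$ and $\vec a\sqsubseteq_{\alpha'}\vec b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\alpha$ capture $(\vec a,m)$, and let $d\in\N$ code $\tp_\alpha(\vec a,m)\cap\Sc$. For $\zeta\in\Sc$, the set $p=d\cap V_\zeta$ is in $\Sc$, and $\M\models\exists y,\xi\,.\,p\subseteq\tp_\xi(\vec a,y)$. So in $\N$ there is $y\in V_\beta$ with $p\subseteq\tp_\beta(\vec b,y)$. Overspill gives $n$ with $d\cap\Sc\subseteq\tp_\beta(\vec b,n)$. Apply \eqref{test}.

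(b) Let $A=V_{\rnk(a_j)+1}$, let $\alpha$ capture $(\vec a,y)$ for all $y\in A$, and let $c\in\M$ code $\tp_\beta(\vec b,n)\cap\Sc$. Suppose that for some $\zeta\in\Sc$ no $y\in A$ has $\tp_\alpha(\vec a,y)\cap V_\zeta\subseteq c$. Then, with the parameter $p=V_\zeta\setminus c\in\Sc$,
\[
\M\models\exists\xi\,.\,\forall y\in V_{\rnk(a_j)+1}\,.\,\tp_\xi(\vec a,y)\cap p\ne\varnothing .
\]
The same holds of $\vec b$ in $\N$, with $\xi<\beta$. Taking $y=n$ shows that $\tp_\beta(\vec b,n)$ meets $p$, contrary to the choice of $c$. So Overspill gives $m\in A$ with $\tp_\alpha(\vec a,m)\cap\Sc\subseteq c$. Apply \eqref{test}.

(c) Being an ordinal is preserved, and $\alpha'\in V_\beta$. For $u\in\Sc$, the statement $u\in\tp_\alpha(\vec a)$ is an $\Sc$-formula in $(\vec a,\alpha)$, so it implies $u\in\tp_{\alpha'}(\vec b)$. Apply \eqref{test}.
\end{proof}

Both of our constructions have the following form. List $\M$ as $m_0,m_1,\dots$, and list $\N$ as $n_0,n_1,\dots$ with every element repeated infinitely often. We build relations $\vec a\sqsubseteq_\beta\vec b$ in which the tuples grow and $\beta$ never increases. At stage $k$ we put $n_k$ into $\vec b$, provided that its rank is at most that of a coordinate of $\vec b$, and we put $m_k$ into $\vec a$. The union of the maps $\vec a\mapsto\vec b$ is then a rank-initial embedding. It fixes $\Sc$ pointwise, and its image is included in $V_\beta$ for every bound $\beta$ that was used.

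\begin{thm}[Friedman-style]\label{fried}
Let $a\in\M$ and $b\in\N$, and let $\beta$ be an ordinal of $\N$. The following are equivalent:
\begin{enumerate}[\normalfont(a)]
\item There is a rank-initial embedding $i:\M\to\N$, fixing $\Sc$ pointwise, with $i(a)=b$ and image included in $V_\beta$.
\item $\M$ and $\N$ code the same subsets of $\Sc$, and $a\sqsubseteq_\beta b$.
\item There are embeddings $i_g$ as in {\normalfont(a)}, for $g:\omega\to2$, such that $i_g(\M)\subsetneq i_{g'}(\M)$ whenever $g<^{\mathrm{lex}}g'$.
\item There is a topless embedding as in {\normalfont(a)}.
\end{enumerate}
\end{thm}
\begin{proof}
(a) $\Rightarrow$ (b): We have $a\sqsubseteq_\beta b$ because $i$ preserves $\Sig$ formulae. Any $c\in\M$ codes the same set as $i(c)$. Any $d\in\N$ codes the same set as $d\cap V_{i(\mu)}$, for an ordinal $\mu\in\M\setminus\Sc$, and this element is in the image of $i$.

(b) $\Rightarrow$ (c): Start from $a\sqsubseteq_\beta b$. At stage $k$, deal with $n_k$ and $m_k$ by Lemma \ref{ext}(b,a), reaching some $\vec a\sqsubseteq_{\beta'}\vec b$. Let $\alpha$ capture $\vec a$. Lemma \ref{ext}(a,c) gives $\alpha'$ with
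\[
\vec a\sqsubseteq_{\alpha'}\vec b\qquad\text{and}\qquad(\vec a,\alpha)\sqsubseteq_{\beta'}(\vec b,\alpha').
\]
Continue from the first if $g(k)=0$ and from the second if $g(k)=1$, all choices depending only on $g\restriction k$. The final image is included in $V_{\alpha'}$ in the first case, and includes $V_{\alpha'+1}$ in the second.

(c) $\Rightarrow$ (d): A proper rank-initial image that is not topless is determined by the least ordinal it omits. So there are only countably many such images.

(d) $\Rightarrow$ (a) is trivial.
\end{proof}

\section{Characterization of fixed point sets}\label{char}

In this section $\M=\N$ is a countable model of $\KP+\Sig$-Separation. We begin with the easy direction, which follows the arguments of \cite{BE18,Gor18}.

\begin{lemma}\label{nec}
Let $\Sc\subsetneq\Sc'$ be rank-initial in $\M$, and let $i$ be a rank-initial self-embedding with $\Fix(i)\cap\Sc'=\Sc$. Then $\Sc$ is a strong rank-cut. If $\Fix(i)=\Sc$, then $\Sc$ is also $\Sig$-elementary.
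\end{lemma}
\begin{proof}
Take an ordinal $\mu\in\Sc'\setminus\Sc$. A least ordinal outside $\Sc$ would lie in $\Sc'$, and would be fixed since $i$ is rank-initial and fixes its elements. So $\Sc$ is topless.

Let $f\in\M$ map an ordinal $\theta\notin\Sc$ into the ordinals. In $\M$, form
\[
D=\{\mu\}\cup\{\max(\xi,f(\xi))\mid\xi<\min(\theta,i(\theta))\wedge f(\xi)\ne i(f)(\xi)\}.
\]
For $\xi\in\Sc$ we have $i(f)(\xi)=i(f(\xi))$, so $D$ is disjoint from $\Sc$. Take $\nu<\min D$ outside $\Sc$. If $\xi\in\Sc$ and $f(\xi)\notin\Sc$, then either $f(\xi)\ge\mu$, or $f(\xi)$ is moved by $i$ and so belongs to $D$. In both cases $f(\xi)>\nu$.

Finally, suppose that $\Fix(i)=\Sc$, and that a $\Dz$ formula with parameters in $\Sc$ has a witness. The least $\xi$ such that $V_\xi$ contains a witness is the unique solution of an $\Sc$-formula. So it is fixed, and $V_\xi\subseteq\Sc$.
\end{proof}

For the next three lemmata, let $\Sc$ be a strong $\Sig$-elementary rank-cut. The first of them takes the place of Choice.

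\begin{lemma}\label{sets}
Let $f\in\M$ map $V_\mu$ into the ordinals, where $\mu\notin\Sc$. There is an ordinal $\nu\notin\Sc$ such that $f(s)\in\Sc$ or $f(s)>\nu$, for all $s\in\Sc$.
\end{lemma}
\begin{proof}
For $x,y\in V_\mu$, put $x\prec y$ if $\langle\rnk(x),f(x)\rangle$ lexicographically precedes $\langle\rnk(y),f(y)\rangle$. This relation is well-founded, so there is a function $\rho$ on $V_\mu$ with $\rho(y)=\{\rho(x)\mid x\prec y\}$. (This is the usual collapsing argument. By $\Sigma_1$-Separation, the $y$ whose predecessors carry such a function form a set. By Collection and uniqueness, its complement has no minimal element.) The range of $\rho$ is an ordinal $\theta\ge\mu$, and $f=g\circ\rho$ for a function $g$ on $\theta$.

For $\zeta\in\Sc$, the set $V_\zeta$ is an initial segment of $\prec$. So $\rho\restriction V_\zeta$ is the unique solution of a $\Dz$ condition with the parameters $V_\zeta$ and ${\prec}\restriction V_\zeta$, both in $\Sc$. By elementarity it lies in $\Sc$. Thus $\rho$ maps $\Sc$ into $\Sc$, and it suffices to apply strength to $g$.
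\end{proof}

Call an ordinal $\nu\notin\Sc$ \emph{low for} a tuple $\vec c$ if, for every $\Sc$-formula $\sigma$, whenever $\sigma(\vec c,\xi)$ holds for some ordinal $\xi<\nu$, it holds for some ordinal $\xi\in\Sc$. Then $\nu$ is low for every subtuple of $\vec c$, and every smaller ordinal outside $\Sc$ is low for $\vec c$.

\begin{lemma}\label{low}
For every tuple $\vec c$, some ordinal is low for $\vec c$.
\end{lemma}
\begin{proof}
Take an ordinal $\mu\notin\Sc$. For $u\in V_\mu$, let $f(u)$ be the least $\xi<\mu$ such that $\exists\alpha\,.\,u\in\tp_\alpha(\vec c,\xi)$, or $0$ if there is none. The function $f$ exists by $\Sig$-Separation. Take $\nu\le\mu$ as in Lemma \ref{sets}. Each $\Sc$-formula $\sigma(\vec c,\xi)$ is equivalent to $\exists\alpha\,.\,u\in\tp_\alpha(\vec c,\xi)$ for some $u\in\Sc$. If it holds for some $\xi<\nu$, then it holds for $f(u)$ and $f(u)<\nu$, so $f(u)\in\Sc$.
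\end{proof}

The invariant of the construction says that a distinguished ordinal $\gamma$, the current rung of the ladder, can still be sent arbitrarily close to $\Sc$.

\begin{dfn}\label{gooddef}
Let $\gamma\notin\Sc$ be an ordinal. The quadruple $(\vec a;\vec b;\beta;\gamma)$ is \emph{good} if, for every $\Sc$-formula $\sigma$ with $\M\models\exists x\,.\,\sigma(x,\vec a,\gamma)$, there is an ordinal $\xi\in\Sc$ with $\M\models\exists x\in V_\beta\,.\,\sigma(x,\vec b,\xi)$. In particular, this implies $\vec a\sqsubseteq_\beta\vec b$.
\end{dfn}

\begin{lemma}\label{good}
Let $\gamma,\nu\notin\Sc$ be ordinals.
\begin{enumerate}[\normalfont(a)]
\item If $(\vec a;\vec b;\beta;\gamma)$ is good, then $(\vec a,\gamma)\sqsubseteq_\beta(\vec b,\gamma')$ for some $\gamma'<\nu$ outside $\Sc$.
\item If $(\vec a,\gamma)\sqsubseteq_\beta(\vec b,\gamma')$, where $\gamma'<\nu$ and $\nu$ is low for $(\vec b,\beta)$, then $(\vec a;\vec b;\beta;\gamma)$ is good.
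\item If $\vec a\sqsubseteq_\beta\vec b$, where $\gamma<\nu$ and $\nu$ is low for $\vec a$, then $(\vec a;\vec b;\beta;\gamma)$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\alpha$ capture $(\vec a,\gamma)$. For $\zeta\in\Sc$, put $p=\tp_\alpha(\vec a,\gamma)\cap V_\zeta\in\Sc$. Apply goodness to the formula ``$x$ is an ordinal and $p\subseteq\tp_x(\vec a,\gamma)$''. This gives $\xi\in\Sc$, hence $\xi<\nu$, with $p\subseteq\tp_\beta(\vec b,\xi)$. Overspill with $A=\nu$ and \eqref{test} now give $\gamma'$. It is outside $\Sc$ because $\gamma$ is.

(b) If $\exists x\,.\,\sigma(x,\vec a,\gamma)$, then $\exists x\in V_\beta\,.\,\sigma(x,\vec b,\gamma')$. By lowness, $\gamma'$ can be replaced by an ordinal in $\Sc$.

(c) If $\exists x\,.\,\sigma(x,\vec a,\gamma)$, then by lowness $\exists x\,.\,\sigma(x,\vec a,\xi)$ for some ordinal $\xi\in\Sc$. Apply $\vec a\sqsubseteq_\beta\vec b$ with $\xi$ as a parameter.
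\end{proof}

\begin{thm}[Bahrami--Enayat-style]\label{main}
Let $\M\models\KP+\Sig$-Separation be countable and non-standard, and let $\Sc$ be a proper rank-initial substructure of $\M$. The following are equivalent:
\begin{enumerate}[\normalfont(a)]
\item $\Sc=\Fix(i)$ for some rank-initial self-embedding $i$.
\item $\Sc$ is $\Sig$-elementary, and $\Sc=\Fix(i)\cap\Sc'$ for some rank-initial self-embedding $i$ and some rank-initial $\Sc'\supsetneq\Sc$.
\item $\Sc$ is a strong $\Sig$-elementary rank-cut.
\item $\Sc=\Fix(i)$ for some topless rank-initial self-embedding $i$ that is contractive on $\M\setminus\Sc$, that is, $\rnk(i(x))<\rnk(x)$ for all $x\notin\Sc$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{nec} gives (a) $\Rightarrow$ (b) $\Rightarrow$ (c), and (d) $\Rightarrow$ (a) is trivial.

(c) $\Rightarrow$ (d): We run a construction of the form described in Section \ref{emb}, passing through good quadruples. List the ordinals outside $\Sc$ as $\lambda_0,\lambda_1,\dots$. Choose $\gamma_0\notin\Sc$ below an ordinal that is low for the empty tuple. By elementarity $\varnothing\sqsubseteq_{\gamma_0}\varnothing$, so $(\varnothing;\varnothing;\gamma_0;\gamma_0)$ is good by Lemma \ref{good}(c). Stage $k$ starts from a good quadruple $(\vec a;\vec b;\beta;\gamma_k)$.

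\emph{Back.} Suppose that the rank of $n_k$ is at most that of a coordinate of $\vec b$; otherwise skip this step. Take $\nu$ low for $(\vec b,n_k,\beta)$. Lemma \ref{good}(a) and then Lemma \ref{ext}(b) give $\gamma'<\nu$ and $m$ with
\[
(\vec a,m,\gamma_k)\sqsubseteq_\beta(\vec b,n_k,\gamma').
\]
By Lemma \ref{good}(b), the quadruple $(\vec a,m;\vec b,n_k;\beta;\gamma_k)$ is good. Discard $\gamma'$, and rename the extended tuples $\vec a$ and $\vec b$.

\emph{Forth.} Let $\alpha$ capture $(\vec a,\gamma_k,m_k)$, and take $\nu\le\min(\gamma_k,\lambda_k)$ low for $(\vec a,\gamma_k,m_k,\alpha)$. Lemma \ref{good}(a) gives $\gamma_{k+1}<\nu$ outside $\Sc$ with $(\vec a,\gamma_k)\sqsubseteq_\beta(\vec b,\gamma_{k+1})$. Two applications of Lemma \ref{ext}(a), followed by Lemma \ref{ext}(c), give $n$ and $\alpha'$ with
\[
(\vec a,\gamma_k,m_k,\alpha)\sqsubseteq_\beta(\vec b,\gamma_{k+1},n,\alpha')
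\quad\text{and}\quad
(\vec a,\gamma_k,m_k)\sqsubseteq_{\alpha'}(\vec b,\gamma_{k+1},n).
\]
Keep the first relation if $\lambda_k\le\alpha'$, and the second otherwise. By Lemma \ref{good}(c), either one forms a good quadruple with $\gamma_{k+1}$. This ends stage $k$.

The resulting embedding $i$ is rank-initial and fixes $\Sc$ pointwise. Its image is included in $V_{\gamma_0}$, and
\[
i(\gamma_k)=\gamma_{k+1}<\min(\gamma_k,\lambda_k)\qquad\text{for all }k.
\]
Let $\xi\notin\Sc$ be an ordinal. If $\xi\ge\gamma_0$, then $i(\xi)<\gamma_0\le\xi$. Otherwise $\gamma_{k+1}\le\xi<\gamma_k$ for some $k$, and then $i(\xi)<i(\gamma_k)=\gamma_{k+1}\le\xi$. Since $i$ commutes with $\rnk$, it is contractive on $\M\setminus\Sc$. Hence $\Fix(i)=\Sc$.

Finally, an ordinal omitted by the image is some $\lambda_k$. At stage $k$ we cannot have kept the first relation, since that puts every ordinal up to $\alpha'$ in the image. So $\alpha'<\lambda_k$, and $\alpha'$ is omitted too. Thus $i$ is topless.
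\end{proof}

\begin{rem}\label{counter}
In \cite[Theorem 5.3.7]{Gor18}, the clause corresponding to (b) does not mention elementarity, and it is then not equivalent to the others. To see this, take an $\aleph_1$-saturated model of $\KP+\Sig$-Separation, and let $\Sc$ consist of its sets of standard finite rank. Every countable set of ordinals outside $\Sc$ has a lower bound outside $\Sc$, so the conclusion of Lemma \ref{sets} holds. It continues to hold in a countable elementary substructure $(\M,\Sc)$ of this pair.

Lemmata \ref{low} and \ref{good} need nothing more. So we can run the construction from $(\varnothing;\varnothing;\beta;\gamma_0)$, where $\gamma_0$ is chosen as before and $\beta$ captures the empty tuple. The resulting $i$ lowers every ordinal below $\gamma_0$ that is outside $\Sc$, so $\Fix(i)\cap V_{\gamma_0}=\Sc$. But $\Sc$ is not $\Sig$-elementary, as it contains no witness to Infinity.
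\end{rem}

\section{Interpretation of stratified set theory}\label{nf}

The theory $\mathrm{INFU}$ is formulated in intuitionistic logic, with a membership relation $\varepsilon$, a sethood predicate $S$ and a pairing function. A formula is \emph{stratified} if its terms can be given types in $\mathbb N$ such that equated terms have the same type, a pair has the type of its components, and the type increases by one from left to right across $\varepsilon$. The axioms say that pairing is injective, that only sets have members, that sets with the same members are equal, and that every stratified formula defines a set. Classical logic gives $\mathrm{NFU}$, and adding $\forall x\,.\,S(x)$ gives $\mathrm{(I)NF}$.

A \emph{stratified category of classes} \cite[Definition 7.1.2]{Gor18} is a Heyting category $\mathbf M$ with a conservative Heyting subcategory $\mathbf N$ and the following data.
\begin{itemize}
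\item An object $U$ of $\mathbf N$ that receives a mono in $\mathbf N$ from every object of $\mathbf N$.
\item An endofunctor $\T$ of $\mathbf M$ restricting to $\mathbf N$, and a natural isomorphism $\iota:\id\to\T$ in $\mathbf M$.
\item An endofunctor $\Pw$ of $\mathbf N$ with relations ${\subseteq_A}\rightarrowtail\T A\times\Pw A$ in $\mathbf N$. Every relation $R\rightarrowtail\T A\times B$ in $\mathbf N$ is the pullback of $\subseteq_A$ along $\id\times\chi$ for a unique $\chi:B\to\Pw A$, and $\chi$ lies in $\mathbf N$.
\item A natural isomorphism $\mu:\Pw\T\to\T\Pw$ in $\mathbf N$.
\end{itemize}
Since $\T\cong\id$, the functor $\T$ preserves monos. Also, the comparison $\T(A\times B)\to\T A\times\T B$ is invertible in $\mathbf M$, and hence in $\mathbf N$ when $A,B$ are in $\mathbf N$. We use it to identify these objects.

We understand $\mu$ to respect membership: $\id\times\mu_A$ carries $\subseteq_{\T A}$ onto $\T(\subseteq_A)$. The thesis does not list this among the axioms. However, it holds in the category constructed there, and it is the case $k=1$ of the square assumed to commute in the proof of \cite[Proposition 7.2.18]{Gor18}. We have no proof of the theorem without it.

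Fix monos $m_S:\Pw U\to U$ and $m_P:U\times U\to U$ in $\mathbf N$. Let $E\rightarrowtail\T U\times U$ be the image of $\subseteq_U$ under $\id\times m_S$. The structure $\mathcal U$ in $\mathbf M$ has domain $U$, sethood $m_S$, pairing $m_P$, and $z\mathrel\varepsilon x$ iff $E(\iota z,x)$.

The thesis verifies comprehension by rewriting formulae term by term. We use instead Specker's observation \cite{Spe62} that a model of type theory with a type-shifting isomorphism yields a model of $\mathrm{NF}$.

\begin{thm}[{\cite[Theorem 7.2.20]{Gor18}}]
$\mathcal U\models\mathrm{INFU}$, and $\mathcal U\models\mathrm{NFU}$ if $\mathbf M$ is Boolean. If $m_S$ is an isomorphism, as can be arranged when $U\cong\Pw U$, then $\mathcal U\models\mathrm{INF}$ or $\mathcal U\models\mathrm{NF}$, respectively.
\end{thm}
\begin{proof}
Let $\mathcal T$ be the many-sorted structure whose sort $k\in\mathbb N$ is $\T^kU$, with sethood $\T^km_S$, pairing $\T^km_P$, and membership $\T^kE$ from sort $k+1$ to sort $k$. It lies in $\mathbf N$, so all its definable relations do too.

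By naturality, the iterates $\iota^k:U\to\T^kU$ form an isomorphism in $\mathbf M$ onto $\mathcal T$ from the structure having a copy of $\mathcal U$ at every sort. Given a stratified sentence with types at most $r$, assign sort $r-t$ to the terms of type $t$. By the isomorphism, the sentence holds in $\mathcal U$ iff this sorted version holds in $\mathcal T$. All the axioms are stratified, so it suffices to check them in $\mathcal T$.

Pairing is injective because $\T^km_P$ is monic. Only sets have members because $\T^kE$ factors through $\id\times\T^km_S$. Next, put $h_0=\id$ and $h_{k+1}=\T h_k\circ\mu_{\T^kU}$. By induction, $h_k:\Pw\T^kU\to\T^k\Pw U$ is an isomorphism in $\mathbf N$ carrying $\subseteq_{\T^kU}$ onto $\T^k(\subseteq_U)$. So $\T^k\Pw U$, the object of sets of sort $k$, classifies the relations $R\rightarrowtail\T^{k+1}U\times B$ of $\mathbf N$.

For comprehension, let $R$ be defined by the given formula, with parameters ranging over $B$. Its classifying map supplies the required set. For extensionality, let $B$ be the object of pairs of sets of sort $k$ with the same members. Its two projections classify the same relation, so they are equal.

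The remaining claims hold because Boolean categories validate classical logic, and an isomorphism $m_S$ validates $\forall x\,.\,S(x)$.
\end{proof}

\section{Where next?}

The invariant of Section \ref{char} does not depend on Skolem functions. The version of Theorem \ref{main} for automorphisms of recursively saturated models is proved in \cite{Gor18} under $V=\mathrm{HOD}$.

\begin{que}
Does the same invariant, applied to complete types, give that version for all countable recursively saturated models of $\mathrm{ZF}$?
\end{que}

\begin{que}
Do the listed axioms of a stratified category of classes imply that $\mu$ can be chosen to respect membership?
\end{que}

\end{document}
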